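\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Ceq}{\stackrel{+}{=}}
\newcommand{\Cle}{\stackrel{+}{\leq}}
\newcommand{\Cge}{\stackrel{+}{\geq}}
\newcommand{\PA}{\mathit{PA}}
\newcommand{\ND}{\mathit{ND}}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\title{Equivalence of the algorithmic Markov conditions\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzing and Sch\"olkopf showed that the recursive, the local and the global
form of the algorithmic Markov condition are equivalent. We give a short proof
whose only external ingredient is the symmetry of algorithmic information.

The hard implication, from the recursive to the global form, is obtained by
adding three instances of the chain rule. Every node is described once from its
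parents, and every conditioning node is described a second time from the earlier
conditioning nodes. No auxiliary probability distribution, no semi-graphoid
calculus and no induction over graphs is needed.

The proof applies to each single tuple of strings. It bounds the violation of
every independence predicted by the graph by the error in the recursion formula,
up to an additive constant.
\end{abstract}

\section{Introduction to Markov conditions for strings}

Janzing and Sch\"olkopf \cite{JS} proposed to infer causal relations among
single objects from the algorithmic information that their descriptions share.
A causal hypothesis is a directed acyclic graph (DAG), and it is tested by a
Markov condition in which Kolmogorov complexity takes the place of entropy.
Their theory rests on the fact that three forms of this condition agree
\cite[Theorem~3]{JS}. One form decomposes the joint complexity along the graph,
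one demands an independence at each node, and one demands an independence for
each d-separation. We first fix the graph terminology and then review the
known ways to prove such an equivalence.

\subsection{Graphs and d-separation}

Let $G$ be a DAG on $V=\{1,\dots,n\}$. We count every node among its own
descendants. The set of parents of $j$ is $\PA_j$, and the set of nodes that
are not descendants of $j$ is $\ND_j$. Thus $\PA_j\subseteq \ND_j$ and
$j\notin\ND_j$. A total order on $V$ is {\it topological} if parents precede
their children.

A {\it path} is a sequence of distinct nodes, each adjacent to the next,
whatever the direction of the arrows. An inner node of a path is a
{\it collider} if both neighboring arrows of the path point to it, and a
{\it non-collider} otherwise.

\begin{Definition}[d-separation]${}$\\
A set $R$ blocks a path if the path has a non-collider in $R$ or a collider
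with no descendant in $R$. For disjoint sets $S,T,R\subseteq V$, we say that
$R$ d-separates $S$ and $T$ if it blocks all paths from $S$ to $T$.
\end{Definition}

\subsection{Earlier proofs and the idea of this one}

The difficult step is to derive the independences for all d-separations. In
\cite{JS} this is done by constructing a probability distribution on tuples of
strings, identifying its marginals with complexities, and invoking the
statistical equivalence theorem \cite[Theorem~3.27]{Lauritzen}.\footnote{In the
arXiv version of April 2008, the identification of the marginals uses the
recursion formula for every value of the string that is summed out. The proof
below needs it only for the given tuple.}

Steudel, Janzing and Sch\"olkopf \cite{SJS} recognized that the relevant
property of complexity is submodularity. They extended the equivalence to all
submodular information measures and showed that these satisfy the semi-graphoid
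axioms. This is the closest earlier work, and we adopt its point of view. Once
the axioms are available, one can apply the theorem of Verma and Pearl
\cite{VP} and of Lauritzen, Dawid, Larsen and Leimer \cite{LDLL}. It is proved
by induction on the number of nodes. One deletes a terminal node, distinguishes
cases according to the set that contains it, establishes new separations in the
smaller graph, and recombines the resulting independences by the axioms. This
remains the standard route, see \cite[Appendix~H]{Forre} and
\cite[Theorem~3.1]{LZ}.

For polymatroids, the quantitative bound that we obtain is due to Kenig
\cite{Kenig21}. Her simplified proof \cite[Section~8]{Kenig23} is again an
induction with three cases, and it uses the soundness and completeness of
d-separation as an input.

We replace the induction by a count. If $R$ d-separates $S$ and $T$, the
ancestors of these sets fall into two sides that overlap only in $R$. We
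describe each side on its own, one node after another. Every node is then
described once from its parents, and every node of $R$ is described once more,
from the earlier nodes of $R$. The second descriptions add up to the complexity
of $R$, which is exactly the overhead that independence given $R$ allows.

The two sides themselves are classical. They come from the pruning form of
d-separation \cite[Chapter~4]{Darwiche}, a variant of the moral graph criterion
of \cite{LDLL}. In the probabilistic setting they serve to split a product of
kernels into two factors, and \cite{DEEF} gives a recent graphical proof based
on pruning. We include the short argument for their existence, which uses the
usual device of rerouting a path at a collider. Our contribution is the count,
which we have not seen elsewhere.\footnote{The equivalence in \cite{SJS} is
proved in an appendix that we were unable to consult. We therefore cannot
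exclude an overlap with that appendix, and our comparison of proofs does not
cover it.}

The paper is organized as follows. Subsection~\ref{Subsec:AM} reduces all
algorithmic quantities to one set function. Subsection~\ref{Subsec:Eq} proves
the equivalence. Subsection~\ref{Subsec:Model} adds a direct proof that the
algorithmic model of causality in \cite{JS} satisfies the Markov condition.

\section{Markov conditions for individual objects}

Attach a binary string $x_j$ to each node $j$. For $B\subseteq V$, let $x_B$ be
the tuple $(x_j)_{j\in B}$, encoded as one string from which the entries can be
recovered. We abbreviate $pa_j:=x_{\PA_j}$ and $nd_j:=x_{\ND_j}$.

\subsection{Algorithmic mutual information}
\label{Subsec:AM}

We write $K$ for prefix complexity and $s^*$ for the first shortest program of
$s$. The symbols $\Ceq$, $\Cle$ and $\Cge$ allow an additive constant that may
depend on $n$ and on the universal machine, but not on the strings. We use the
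definition of mutual information from \cite{GTV,JS}.

\begin{Definition}[conditional algorithmic mutual information]${}$\\
For strings $x,y,z$, set
\[
I(x:y|z):=K(y|z)-K(y|x,K(x|z),z)\,.
\]
\end{Definition}

The one result that we take from the literature is the symmetry of information
\cite{Gacs,Chaitin}, in the plain and the conditional form given in \cite{GTV}.
For all strings $x,y,z$,
\begin{align}
K(x,y)&\Ceq K(x)+K(y|x^*)\,,\label{sym}\\
K(x,y|z)&\Ceq K(x|z)+K(y|x,K(x|z),z)\,.\label{symC}
\end{align}
It allows us to work with joint complexities only. For arbitrary subsets of
$V$, define
\[
h(B):=K(x_B)-K(x_\emptyset)\,,\qquad h(B|C):=h(B\cup C)-h(C)\,,
\]
and
\begin{align}
I(S:T|R)&:=h(T|R)-h(T|R\cup S)\label{defI}\\
&\phantom{:}=h(R\cup S)+h(R\cup T)-h(R\cup S\cup T)-h(R)\,.\nonumber
\end{align}
The last expression is symmetric in $S$ and $T$. It does not change if nodes of
$R$ are added to $S$ or $T$, so nothing is lost by defining d-separation for
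disjoint sets only.

\begin{Lemma}[complexity as a set function]${}$\\ \label{setf}
For all $S,T,R\subseteq V$ we have $K(x_T|x_R^*)\Ceq h(T|R)$ and
$I(x_S:x_T|x_R^*)\Ceq I(S:T|R)$. Moreover,
\begin{equation}\label{cond}
h(T|R\cup S)\Cle h(T|R)\,.
\end{equation}
\end{Lemma}

\noindent
Proof: The first claim is eq.~(\ref{sym}), because $(x_R,x_T)$ and
$x_{R\cup T}$ can be computed from each other. For $z:=x_R^*$, this claim and
eq.~(\ref{symC}) give
\begin{align*}
K(x_T|x_S,K(x_S|z),z)&\Ceq K(x_S,x_T|z)-K(x_S|z)\\
&\Ceq h(S\cup T|R)-h(S|R)=h(T|R\cup S)\,.
\end{align*}
This proves the second claim. It also proves ineq.~(\ref{cond}): a program may
ignore part of its input, so the left hand side exceeds $K(x_T|z)$ by at most a
constant. $\Box$

\vspace{0.3cm}
By (\ref{defI}) and (\ref{cond}), $I(S:T|R)$ is non-negative and non-decreasing
in $S$, up to a constant. By symmetry, it is also non-decreasing in $T$.

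\subsection{Equivalence of the Markov conditions}
\label{Subsec:Eq}

\begin{Theorem}[equivalence of the three forms, with error bounds]${}$\\
\label{main}
For strings $x_1,\dots,x_n$ on the nodes of a DAG $G$, each of the following
statements implies the other two.
\begin{enumerate}[{\em I.}]
\item {\bf Recursive form:}
$K(x_1,\dots,x_n)\Ceq\sum_{j}K(x_j|pa_j^*)$.
\item {\bf Local form:} $I(x_j:nd_j|pa_j^*)\Ceq 0$ for every $j$.
\item {\bf Global form:} $I(x_S:x_T|x_R^*)\Ceq 0$ whenever $R$ d-separates $S$
and $T$.
\end{enumerate}
More precisely, let $\delta:=\sum_j K(x_j|pa_j^*)-K(x_1,\dots,x_n)$. For every
tuple of strings, and whenever $R$ d-separates $S$ and $T$,
\begin{equation}\label{quant}
0\Cle I(x_S:x_T|x_R^*)\Cle\delta\Cle\sum_{j}I(x_j:nd_j|pa_j^*)\,.
\end{equation}
\end{Theorem}

Statements I--III refer to families of tuples with a uniform constant, while
(\ref{quant}) holds without any hypothesis on the strings. For the proof we
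need one fact about graphs.

\begin{Lemma}[two sides]${}$\\ \label{sides}
Let $R$ d-separate $S$ and $T$, and let $A$ be the set of nodes with a
descendant in $S\cup T\cup R$. Then $A$ is the disjoint union of sets
$A_1\supseteq S$ and $A_2\supseteq T$ such that every node of $A_i$ has all its
parents in $A_i\cup R$.
\end{Lemma}

\noindent
Proof: The set $A$ contains the parents of its elements. Let $H$ be obtained
from $G$ by keeping only the nodes in $A$ and deleting all arrows that start in
$R$. It suffices to show that no path in $H$ joins $S$ to $T$. For then we can
let $A_1$ be the union of the connected components of $H$ that meet $S$, and
$A_2$ the rest.

Suppose there is such a path, and let $\pi$ be one with the fewest colliders.
Each non-collider of $\pi$ is the start of an arrow of $H$, so it is not in
$R$. Since $\pi$ is blocked, it has a collider $c$ with no descendant in $R$.
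As $c\in A$, a directed path $\rho$ leads from $c$ to $S\cup T$, say to $T$
(the other case is symmetric). It avoids $R$ and therefore lies in $H$. Follow
$\pi$ from $S$ until it first meets $\rho$, which happens at $c$ or earlier,
and then follow $\rho$. This is a path in $H$ from $S$ to $T$, and all its
colliders are colliders of $\pi$ that precede $c$. This contradicts the choice
of $\pi$. $\Box$

\vspace{0.3cm}
\noindent
Proof of Theorem~\ref{main}: Set $w_j:=h(j|\PA_j)$. By Lemma~\ref{setf},
\[
\delta\Ceq\sum_{j\in V}w_j-h(V)\,,\qquad
I(x_j:nd_j|pa_j^*)\Ceq w_j-h(j|\ND_j)\,.
\]
Given a topological order, let $B_{<j}$ be the set of nodes in $B$ that precede
$j$. Telescoping yields the chain rule
\begin{equation}\label{chain}
h(B)=\sum_{j\in B}h(j|B_{<j})\,.
\end{equation}
By ineq.~(\ref{cond}), the term of $j$ is at most $w_j$, up to a constant,
whenever $B$ contains the parents of $j$.

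\vspace{0.2cm}
\noindent
I $\Rightarrow$ III: Take $A,A_1,A_2$ from Lemma~\ref{sides}. Since $A$
contains the parents of its elements, there is a topological order that lists
$A$ first. For $j\in R$ set $r_j:=h(j|R_{<j})$. These numbers sum to $h(R)$ by
eq.~(\ref{chain}).

Apply eq.~(\ref{chain}) to $B=A_1\cup R$. A node $j\in A_1$ has its parents in
$B$ and so contributes at most $w_j$. Any other node $j$ of $B$ lies in
$A_2\cap R$, and it contributes at most $r_j$ because $R\subseteq B$. The same
holds with the sides exchanged. Finally, $h(V)-h(A)$ consists of the terms
$j\notin A$ in the chain rule for $V$. Hence
\begin{align*}
h(A_1\cup R)&\Cle\sum_{j\in A_1}w_j+\sum_{j\in A_2\cap R}r_j\,,\\
h(A_2\cup R)&\Cle\sum_{j\in A_2}w_j+\sum_{j\in A_1\cap R}r_j\,,\\
h(V)-h(A)&\Cle\sum_{j\notin A}w_j\,.
\end{align*}
Every $w_j$ and every $r_j$ occurs exactly once on the right. Adding the three
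lines and subtracting $h(V)+h(R)$ gives
\[
I(A_1:A_2|R)=h(A_1\cup R)+h(A_2\cup R)-h(A)-h(R)\Cle\delta\,.
\]
Since $S\subseteq A_1$ and $T\subseteq A_2$, we conclude
$0\Cle I(S:T|R)\Cle\delta$.

\vspace{0.2cm}
\noindent
III $\Rightarrow$ II: We check that $\PA_j$ d-separates $\{j\}$ and
$\ND_j\setminus\PA_j$. Consider a path from $j$ to the latter set. If its first
arrow points to $j$, its second node is a non-collider in $\PA_j$. Otherwise
the path has a collider, because it does not end in a descendant of $j$. Its
first collider is a descendant of $j$, and by acyclicity has no descendant in
$\PA_j$. Thus III applies, and
$I(j:\ND_j|\PA_j)=I(j:\ND_j\setminus\PA_j|\PA_j)\Ceq 0$.

\vspace{0.2cm}
\noindent
II $\Rightarrow$ I: In any topological order we have
$\PA_j\subseteq V_{<j}\subseteq\ND_j$, so ineq.~(\ref{cond}) gives
\[
0\Cle w_j-h(j|V_{<j})\Cle w_j-h(j|\ND_j)\,.
\]
Summing over $j$ yields $0\Cle\delta\Cle\sum_j I(x_j:nd_j|pa_j^*)$. This proves
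the implication and completes (\ref{quant}). $\Box$

\subsection{The algorithmic model of causality}
\label{Subsec:Model}

The Markov condition is justified in \cite[Theorem~4]{JS} by a model in which
every string is computed from its parents and an independent noise string. The
proofs there and in \cite[Theorem~2]{SJS} apply the global Markov condition to
a graph enlarged by the noise nodes. Lemma~\ref{setf} alone is enough.

\begin{Theorem}[independent noise implies the local form]${}$\\ \label{model}
Let $u_1,\dots,u_n$ be strings such that every $x_j$ is computed from
$(pa_j,u_j)$ by a program of length $O(1)$. Write $u_{-j}:=(u_i)_{i\neq j}$.
Then, with constants that also depend on the bound on the program lengths,
\[
I(x_j:nd_j|pa_j^*)\Cle K(u_j)+K(u_{-j})-K(u_j,u_{-j})\,.
\]
In particular, I--III hold if the $u_j$ are jointly independent, that is, if
the right hand side is bounded by a constant for every $j$.
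\end{Theorem}

\noindent
Proof: Abbreviate $p:=pa_j$, $u:=u_j$ and $v:=u_{-j}$. The set $\ND_j$ contains
the parents of its elements and does not contain $j$. Running the programs in
topological order therefore computes $nd_j$, and with it $p$, from $v$.
Further, $x_j$ is computed from $(u,p)$. We apply Lemma~\ref{setf} and the
monotonicity noted after it to the $2n$ strings $x_i,u_i$:
\begin{align*}
I(x_j:nd_j|p^*)&\Cle I\big((x_j,u):(nd_j,v)\,\big|\,p^*\big)\\
&\Ceq K(x_j,u,p)+K(nd_j,v,p)-K(x_j,u,nd_j,v,p)-K(p)\\
&\Ceq K(u,p)+K(v)-K(u,v)-K(p)\,.
\end{align*}
The claim follows from $K(u,p)\Cle K(u)+K(p)$. $\Box$

\section{Conclusions}

The equivalence of the algorithmic Markov conditions follows from the symmetry
of information, a split of the ancestors into two sides, and the sum of three
chain rules. The argument has two further consequences.

\vspace{0.2cm}
\noindent
(1) By (\ref{quant}), the conditions remain equivalent when the constant
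tolerance is replaced by any larger one, for instance a logarithmic one, at the
cost of a factor of at most $n$.

\vspace{0.2cm}
\noindent
(2) Once Lemma~\ref{setf} is established, the proof of Theorem~\ref{main} uses
only $h(\emptyset)=0$ and the submodularity expressed by ineq.~(\ref{cond}).
For an exactly submodular $h$ all constants vanish. The same count therefore
also proves the equivalence for submodular information measures \cite{SJS} and
the bound for d-separated sets in polymatroids \cite{Kenig21,Kenig23}.

\end{document}
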